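# A strong law for the spectral radius under a second moment, and its elliptic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be the $n\times n$ corner of an infinite array of i.i.d. complex random variables. We prove that $\rho(A_n)/\sqrt n$ converges almost surely to a finite limit if and only if the entries have mean zero and finite variance. For elliptic arrays, we prove that almost surely there are no outliers under the condition $\mathbb E|a_{12}a_{21}|^2<\infty$, and we identify the limit of the characteristic polynomial. This settles two questions of Bordenave, Chafaï and García-Zelada and a conjecture of François and García-Zelada. The main idea is that the permanent provides an approximate inverse of the determinant.

## 1. Introduction

Let $(a_{ij})_{i,j\ge1}$ be an infinite random array. Put $A_n=(a_{ij})_{i,j\le n}$ and $X_n=A_n/\sqrt n$. We write $\rho$ for the spectral radius and $\mathbb D$ for the open unit disc.

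### Previous results

Suppose first that the entries are i.i.d., centered and of variance one. The circular law of Tao and Vu [TV] says that the empirical eigenvalue distribution of $X_n$ converges almost surely to the uniform law on $\mathbb D$. Hence $\liminf\rho(X_n)\ge1$ almost surely.

Following Geman [G], Bai and Yin [BY1] proved the matching almost sure upper bound under a **finite fourth moment**. Bordenave, Caputo, Chafaï and Tikhomirov [BCCT] obtained convergence in probability for symmetric entries with $2+\varepsilon$ moments. Bordenave, Chafaï and García-Zelada [BCG] proved that $\rho(X_n)\to1$ **in probability** with no extra assumption, and posed almost sure convergence as an open problem. See the introduction of [H] for a recent survey, including finer results under stronger hypotheses.

Call the array *elliptic* if:

- the pairs $(a_{ij},a_{ji})$, $i<j$, are i.i.d., the $a_{ii}$ are i.i.d., and the two families are independent;
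- all entries are centered, $\mathbb E|a_{12}|^2=\mathbb E|a_{21}|^2=1$, and $\mathbb E|a_{11}|^2<\infty$.

Put $\tau=\mathbb E a_{12}a_{21}$ and $\mathcal E_\tau=\{w+\tau\bar w:|w|\le1\}$. For real entries and $|\tau|<1$, Nguyen and O'Rourke [NO] proved that the empirical eigenvalue distribution converges almost surely to the uniform law on $\mathcal E_\tau$. O'Rourke and Renfrew [OR, Theorem 2.2] excluded outliers almost surely for real entries with finite fourth moments.

It was suggested in [BCG] that the right condition is
$$\mathbb E|a_{12}a_{21}|^2<\infty. \tag{M}$$
François and García-Zelada [FG] found the limit of the characteristic polynomial in the complex Gaussian case, and conjectured its form under (M).

### New results

**Theorem 1.** *Let the $a_{ij}$ be i.i.d. complex random variables.*

(a) *If $\mathbb Ea_{11}=0$ and $\mathbb E|a_{11}|^2=\sigma^2<\infty$, then $\rho(X_n)\to\sigma$ almost surely.*

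(b) *In every other case, $\limsup\rho(X_n)=\infty$ almost surely.*

**Theorem 2.** *For every complex elliptic array satisfying* (M), *almost surely*
$$\max_{\lambda\in\operatorname{spec}(X_n)}\operatorname{dist}(\lambda,\mathcal E_\tau)\longrightarrow0 .$$

Theorem 1(a) follows from Theorem 2 and the circular law, because independent entries satisfy (M) with $\tau=0$. Similarly, for real entries satisfying (M) with $|\tau|<1$, Theorem 2 and [NO] show that almost surely the spectrum converges to $\mathcal E_\tau$ in Hausdorff distance and $\rho(X_n)\to1+|\tau|$. For general complex pairs we claim only the confinement in Theorem 2.

The case $|\tau|=1$ is allowed. For Wigner matrices, (M) is the fourth moment condition, which is necessary by [BY2]. Thus the exponent in (M) cannot be lowered.

For $z\in\mathbb D\setminus\{0\}$ put $u=z^{-1}+\tau z$ and
$$f_n(z)=\frac{\det(u-X_n)}{\mathbb E\det(u-X_n)},\qquad f_n(0)=1 .$$
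We show in Section 5 that $f_n$ is holomorphic on $\mathbb D$.

**Theorem 3.** *Under the hypotheses of Theorem 2, $f_n$ converges in law, for the topology of locally uniform convergence on $\mathbb D$, to*
$$\exp\Big(\sum_{k\ge1}G_kz^k-\frac12\sum_{k\ge1}\beta_kz^{2k}\Big).$$
*The $G_k$ are independent centered complex Gaussians with $\mathbb E|G_k|^2=\alpha_k$ and $\mathbb EG_k^2=\beta_k$, where $\alpha_k,\beta_k$ are defined in (2.3).*

In particular, $G_1$ has the covariance of $a_{11}$, and $\sqrt2\,G_2$ has that of $a_{12}a_{21}$. If $(a_{12},a_{21})$ is exchangeable, then for $k\ge3$
$$k\alpha_k=1+(\mathbb Ea_{12}\bar a_{21})^k,\qquad k\beta_k=(\mathbb Ea_{12}^2)^k+\tau^k .$$
For $\tau\in[0,1]$, [FG, Theorem 1.3] states that $z^ne^{-n\tau z^2/2}\,\mathbb E\det(u-X_n)\to(1-\tau z^2)^{-1/2}$. Multiplying the two limits gives exactly the formula conjectured in [FG].

### Method

For centered i.i.d. entries of variance one, $\det(1-zX_n)$ does not converge almost surely. We prove that nevertheless
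$$\det(1-zX_n)\,\operatorname{per}(1+zX_n)\longrightarrow 1-z^2\,\mathbb Ea_{11}^2\qquad\text{almost surely,} \tag{1.1}$$
locally uniformly on $\mathbb D$. The limit has no zeros, so there are no outliers.

To obtain summable error probabilities, we assign to each term of the determinant a *level*. It records the dimension at which the entries of that term stop being exceptionally large. A term matters only at scales close to its level, so summing over all scales costs only a second moment.

The orthogonal expansion of the determinant comes from [BZ] and [BCG], and Section 6 adapts the moment argument of [BCG]. Truncating weights of subgraphs, rather than single entries, is an idea used in a different form in [BCCT].

## 2. The graph expansion

In Sections 2–6 the array is elliptic and satisfies (M). Write $[n]=\{1,\dots,n\}$, $(n)_k=n!/(n-k)!$ and $\mathcal F_n=\sigma(A_n)$.

An *edge* is a set $e=\{i,j\}$ of positive integers, and it is a *loop* if $i=j$. It carries the variable $\xi_e=(a_{ij},a_{ji})$, $i\le j$. These variables are independent, and $\mathbb E_e$ denotes integration over $\xi_e$. A *graph* $S$ is a finite set of edges. It has vertex set $V(S)=\bigcup_{e\in S}e$, with $v(S)$ vertices and $c(S)$ connected components.

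A *piece* $\gamma$ is one of the following graphs, with the indicated weight:

- a loop at $i$, with $W_\gamma=-a_{ii}$;
- a single edge $\{i,j\}$, $i\ne j$, with $W_\gamma=-(a_{ij}a_{ji}-\tau)$;
- a cycle $i_1\dots i_k$, $k\ge3$, with $W_\gamma=-(a_{i_1i_2}\cdots a_{i_ki_1}+a_{i_2i_1}\cdots a_{i_1i_k})$.

A *configuration* is a graph $S$ all of whose components are pieces. It has at most $v(S)$ edges. Its weight $W_S$ is the product of the weights of its components, with $W_\emptyset=1$. Let $\mathcal S_k(n)$ be the set of configurations with $k$ vertices, all in $[n]$, and let $\mathcal S_k=\mathcal S_k(k)$.

By (M), there is an integer $B$ with $\mathbb E|W_\gamma|^2\le B$ for all pieces. There are at most $(k-1)!$ pieces on $k$ given vertices. The exponential formula therefore gives, for every integer $D\ge1$,
$$\frac1{k!}\sum_{S\in\mathcal S_k}D^{c(S)}\le[t^k](1-t)^{-D}\le(k+1)^D. \tag{2.1}$$

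Call a function $F$ of $(\xi_e)_{e\in S}$ *degenerate* if $\mathbb E_eF=0$ for every $e\in S$. Square-integrable degenerate functions attached to different graphs are orthogonal. Each $W_S$ is degenerate. Hence
$$Z_k^\pm(n)=\sum_{S\in\mathcal S_k(n)}(\pm1)^{c(S)}W_S$$
is an $(\mathcal F_n)$-martingale, and
$$\mathbb E|Z_k^\pm(n)|^2=p_k\,(n)_k,\qquad p_k\le(k+1)^B, \tag{2.2}$$
where $p_k$ does not depend on $n$.

Summing over pieces with vertex set $[k]$, define
$$\alpha_k=\frac1{k!}\sum_\gamma\mathbb E|W_\gamma|^2,\qquad\beta_k=\frac1{k!}\sum_\gamma\mathbb EW_\gamma^2. \tag{2.3}$$
Then $|\beta_k|\le\alpha_k\le B/k$. Finally put
$$g_n^\pm(z)=\sum_{k=0}^nn^{-k/2}Z_k^\pm(n)z^k .$$
When $\tau=0$, the cycle decomposition of permutations gives $g_n^+(z)=\det(1-zX_n)$ and $g_n^-(z)=\operatorname{per}(1+zX_n)$. So the following theorem contains (1.1).

**Theorem 4.** *Almost surely, locally uniformly on $\mathbb D$,*
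$$g_n^+(z)\,g_n^-(z)\longrightarrow\exp\Big(-\sum_{k\ge1}\beta_kz^{2k}\Big).$$

## 3. Tools

### 3.1 A maximal inequality

Let $\mathcal A$ be a set of tuples $\mathbf S$ of configurations, of fixed length and with nonempty total vertex sets $V(\mathbf S)$ of bounded size. Assume that $\mathcal A$ is invariant under increasing relabelings of the vertices. For each $\mathbf S\in\mathcal A$, let $F_{\mathbf S}$ be a square-integrable function of the submatrix indexed by $V(\mathbf S)$. Assume that this function depends only on the order type of $\mathbf S$.

**Lemma 5.** *Let $T(n)=\sum_{V(\mathbf S)\subset[n]}F_{\mathbf S}$. For real $N\ge1$,*
$$\mathbb E\max_{n\le N}|T(n)|^2\le10\sum_{v\ge1}\frac{v^2N^v}{v!}\sum_{V(\mathbf S)\cup V(\mathbf S')=[v]}\big|\mathbb EF_{\mathbf S}\overline{F_{\mathbf S'}}\big| .$$

*Proof.* Denote the inner sum by $\sigma_v$. Put $D_m=T(m)-T(m-1)$ and $\widehat D_m=\mathbb E[D_m\mid\mathcal F_{m-1}]$. All terms of $D_m$ contain the vertex $m$, so
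$$\mathbb E|D_m|^2\le\sum_v\binom{m-1}{v-1}\sigma_v.$$
Let $D_m'$ be obtained from $D_m$ by replacing the vertex $m$ with $m+1$. Given $\mathcal F_{m-1}$, the variables $D_m$ and $D'_m$ are i.i.d. Therefore
$$\mathbb E|\widehat D_m|^2=\mathbb ED_m\overline{D_m'}\le\sum_{v\ge2}\binom{m-1}{v-2}\sigma_v .$$
Apply Doob's inequality to $\sum(D_m-\widehat D_m)$ and Cauchy–Schwarz to $\sum\widehat D_m$. This gives
$$\mathbb E\max_{n\le N}|T(n)|^2\le8\sum_{m\le N}\mathbb E|D_m|^2+2N\sum_{m\le N}\mathbb E|\widehat D_m|^2,$$
and the lemma follows. ∎

### 3.2 Levels

Fix $\theta>1$. In Sections 3 and 4, constants $C$ depend only on $\theta$ and the law of the array.

Put $\zeta_e=2\max(1,|a_{ii}|)$ for a loop at $i$, and
$$\zeta_e=2\max(1,|a_{ij}|,|a_{ji}|,|a_{ij}a_{ji}-\tau|)$$
for any other edge. Let $\zeta_H=\prod_{e\in H}\zeta_e$. Then $\mathbb E\zeta_e^2\le C$ and $|W_S|\le\zeta_S$. For nonempty graphs define the positive integers
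$$\lambda(H)=\Big\lceil\frac{2\log_\theta\zeta_H}{v(H)}\Big\rceil,\qquad\ell(S)=\max_{\emptyset\ne H\subset S}\lambda(H).$$
We call $\ell(S)$ the *level* of $S$. For an integer $l$,
$$\ell(S)\le l\iff\zeta_H\le\theta^{\,l\,v(H)/2}\ \text{ for all }H\subset S. \tag{3.1}$$

Let $P_S=\prod_{e\in S}(1-\mathbb E_e)$ be the Hoeffding projection. For a nonempty configuration $S$ and a set $I$ of integers that is bounded above, put
$$K_S^I=P_S\big[W_S\mathbf 1_{\{\ell(S)\in I\}}\big].$$
This variable is bounded and degenerate, and
$$\mathbb E|K_S^I|^2\le\mathbb E\big[|W_S|^2\mathbf 1_{\{\ell(S)\in I\}}\big]. \tag{3.2}$$
We have $W_S=\sum_lK_S^{\{l\}}$. The series converges in $L^2$, and also almost surely because $\sum_l\mathbb E|K_S^{\{l\}}|<\infty$.

The condition in (3.1) holds for $S$ exactly when it holds for each component of $S$. Consequently, with $K_\emptyset^{\le l}=1$,
$$K_S^{\le l}=\prod_{\gamma\text{ component of }S}K_\gamma^{\le l}. \tag{3.3}$$

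Now fix a degree $d\ge1$ and put $w=d^2$. At the *scale* $N=N_j=\theta^j$, $j\ge0$, split each weight into low, middle and high parts:
$$L_S=K_S^{\le j-w},\qquad M_S=K_S^{(j-w,\,j+w]},\qquad Y_{S,s}=K_S^{\{j+s\}}\quad(s>w).$$
The dependence on $j$ and $d$ is suppressed. We use $M_S$ and $Y_{S,s}$ only for nonempty $S$.

The symbol $\Gamma$ denotes any quantity bounded by $(Cd)^{Cd}$. For example, the number of tuples of at most six configurations in $[6d]$, each with at most $d$ vertices, is at most $\Gamma$. Since $w=d^2$,
$$\Gamma\,\theta^{-w/8}\le C\qquad\text{uniformly in }d. \tag{3.4}$$

### 3.3 Moments summed over scales

Call a tuple $(S_1,\dots,S_p)$ of configurations *covered* if each edge of its union belongs to at least two of the $S_i$. If the tuple is not covered, any product of bounded degenerate functions attached to the $S_i$ has mean zero.

Let $\mu(y)$ be the number of indices $i$ with $y\in V(S_i)$. Define the *excess*
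$$x=\sum_iv(S_i)-2v\Big(\bigcup_iS_i\Big)=\sum_{y\in V(\bigcup_iS_i)}(\mu(y)-2).$$
For a covered tuple every $\mu(y)$ is at least $2$, so $x\ge0$. We will use the following fact.

**(Pairing)** *If a covered tuple has $x=0$, then its union is a configuration, and each component of the union is a component of exactly two $S_i$ and is vertex-disjoint from the others.*

Indeed, each vertex lies in exactly two of the $S_i$. Every edge at that vertex must belong to both, and hence so does its other endpoint. The claim follows by connectedness.

**Lemma 6.** *Let $(S_1,\dots,S_p)$, $p\in\{4,6\}$, be a covered tuple with $v(S_i)\le d$ for all $i$. Up to complex conjugation, let $K_i$ be one of $L_{S_i},M_{S_i},Y_{S_i,s}$ for $i=1,2$, and let $K_i=L_{S_i}$ for $i\ge3$. These choices and $s$ do not depend on $j$. Put*
$$\Sigma=\sum_{j\ge0}N_j^{-x/2}\,\big|\mathbb E[K_1\cdots K_p]\big| .$$

(a) *If $x\ge1$, then $\Sigma\le\Gamma\theta^{-w/2}$.*

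(b) *If $K_1=Y_{S_1,s}$, then $\Sigma\le\Gamma$, uniformly in $s$.*

(c) *If $x=0$ and $K_1,K_2$ are both middle parts, then $\Sigma\le2w\prod_i\|W_{S_i}\|_2$.*

*Proof.* Factors with $S_i=\emptyset$ equal $1$ and are ignored. Expand
$$P_{S_i}=\sum_{F_i\subset S_i}(-1)^{|F_i|}\prod_{e\in F_i}\mathbb E_e .$$
There are at most $2^{6d}$ choices of $(F_i)$. Fix one. Realize the integrations in factor $i$ by replacing the $\xi_e$, $e\in F_i$, with independent copies used only in that factor.

Let $\zeta^{(i)}$ and $\ell_i$ be the values of $\zeta$ and $\ell(S_i)$ computed from the variables of factor $i$. They do not depend on $j$. If $I_i(j)$ is the set of levels defining $K_i$, the chosen term has modulus at most
$$\mathbb E\prod_i\zeta^{(i)}_{S_i}\mathbf 1_{\{\ell_i\in I_i(j)\}}.$$

Let $\Xi$ be the product of $\zeta^2$ over all the distinct independent variables that occur. Then $\mathbb E\Xi\le C^d$. Let $H_i\subset S_i$ consist of the edges whose variable in factor $i$ also occurs in at least two earlier factors. Thus $H_1=H_2=\emptyset$. A vertex $y$ lies in at most $\mu(y)-2$ of the $H_i$, so $\sum_iv(H_i)\le x$.

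Put $\ell_*=\max_{i\ge3}\ell_i\ge1$. (If $S_i=\emptyset$ for all $i\ge3$, then $x=0$ and $\ell_*$ plays no role.) By (3.1) and $\zeta\ge1$,
$$N_j^{-x/2}\prod_i\zeta^{(i)}_{S_i}\le N_j^{-x/2}\,\Xi\prod_{i\ge3}\zeta^{(i)}_{H_i}\le\Xi\,\theta^{-x(j-\ell_*)/2}.$$
The indicators with $i\ge3$ force $j\ge\ell_*+w$. We now sum over $j$ inside the expectation. If $x\ge1$, the geometric series is at most $C\theta^{-w/2}\Xi$, which proves (a). In case (b), only $j=\ell_1-s$ contributes, and its contribution is at most $\Xi$.

In case (c), each variable $\xi_e$ occurs in exactly two of the $K_i$. Applying Cauchy–Schwarz one variable at a time gives $|\mathbb E\prod K_i|\le\prod\|K_i\|_2$. By (3.2), $\|L_S\|_2\le\|W_S\|_2$ and $\sum_j\|M_S\|_2^2\le2w\|W_S\|_2^2$. Cauchy–Schwarz in $j$ finishes the proof. ∎

## 4. Proof of Theorem 4

The coefficient of $z^d$ in $g_n^+g_n^-$ is $n^{-d/2}Q_d(n)$, where
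$$Q_d(n)=\sum_{a+b=d}Z_a^+(n)Z_b^-(n).$$
Define deterministic numbers $m_{d,j}(n)$ by $m_{d,j}(n)=0$ for odd $d$, and
$$m_{d,j}(n)=\binom nk\sum_{S\in\mathcal S_k}(-1)^{c(S)}\,\mathbb EL_S^2\qquad\text{for }d=2k.$$

**Proposition 7.** *For all $d\ge1$ and $t>0$,*
$$\sum_{j\ge0}\mathbb P\Big(\max_{n\le N_j}|Q_d(n)-m_{d,j}(n)|>tN_j^{d/2}\Big)\le Cd^C\,(t^{-1/2}+t^{-2}).$$

*Proof.* At scale $N=N_j$, write $T^*=\max_{n\le N}|T(n)|$ for any process $T$. Put
$$L_a^\pm(n)=N^{-a/2}\sum_{S\in\mathcal S_a(n)}(\pm1)^{c(S)}L_S,$$
and define $M_a^\pm$ and $Y_{a,s}^\pm$ in the same way for $a\ge1$. Then
$$N^{-a/2}Z_a^\pm=L_a^\pm+R_a^\pm,\qquad R_a^\pm=M_a^\pm+\sum_{s>w}Y_{a,s}^\pm,$$
with $L_0^\pm=1$ and $R_0^\pm=0$.

When Lemma 5 is applied to a product of such sums, a tuple $(S_i)$ with total vertex set $[v]$ carries the factor $N^{v-\sum v(S_i)/2}=N^{-x/2}$. This is the normalization of Lemma 6.

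**Step 1: low times low.** We claim that
$$\sum_j\mathbb E\Big[\Big(\Big(\sum_{a+b=d}L_a^+L_b^--N^{-d/2}m_{d,j}\Big)^*\Big)^2\Big]\le C. \tag{4.1}$$

Call $(S,S')$ *compatible* if every component of $S$ and every component of $S'$ are either equal or vertex-disjoint. The union of a compatible pair is a configuration $T$. Each component of $T$ lies in $S$ only, in $S'$ only, or in both. By (3.3), summing over configurations in $[n]$,
$$\begin{aligned}
\sum_{(S,S')\text{ compatible}}(-1)^{c(S')}L_SL_{S'}z^{v(S)+v(S')}
&=\sum_T\prod_{\gamma}\big(L_\gamma z^{v(\gamma)}-L_\gamma z^{v(\gamma)}-L_\gamma^2z^{2v(\gamma)}\big)\\
&=\sum_T(-1)^{c(T)}L_T^2z^{2v(T)},
\end{aligned}$$
where $\gamma$ runs over the components of $T$. So the process in (4.1) is the sum of two parts: the contribution of the incompatible pairs and, if $d=2k$,
$$N^{-k}\sum_{T\in\mathcal S_k(n)}(-1)^{c(T)}\big(L_T^2-\mathbb EL_T^2\big). \tag{4.2}$$

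Apply Lemma 5 to the first part. By (Pairing), a covered quadruple containing an incompatible pair has $x\ge1$. Lemma 6(a) then bounds the sum over $j$ by $\Gamma\theta^{-w/2}$.

Apply Lemma 5 to (4.2). Vertex-disjoint $T,T'$ have covariance zero. Otherwise their union has $v\le d-1$ vertices, and the term to be bounded is at most
$$N^{v-d}\Big(\big|\mathbb EL_T^2\overline{L_{T'}^2}\big|+\mathbb E|L_T|^2\,\mathbb E|L_{T'}|^2\Big).$$
The first summand is handled by Lemma 6(a) for the tuple $(T,T,T',T')$. The second is at most $B^d\theta^{-j}$, and it vanishes for $j\le w$ because levels are positive. The total is again at most $\Gamma\theta^{-w/2}$. Now (3.4) gives (4.1).

In Steps 2–4 we take $a\ge1$, $b\ge0$ and $a+b\le d$. The signs $\pm$ are arbitrary and are omitted.

**Step 2: middle times low.** We claim that
$$\sum_j\mathbb E\big[((M_aL_b)^*)^2\big]\le Cd^C. \tag{4.3}$$
Apply Lemma 5, listing the two middle factors first. By Lemma 6(a), the quadruples with $x\ge1$ contribute at most $\Gamma\theta^{-w/2}\le C$.

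If $x=0$, then $v=a+b$. By (Pairing), the quadruple is determined by its union $T\in\mathcal S_v$ and one of six pairs of indices for each component of $T$. Moreover $\prod_i\|W_{S_i}\|_2\le B^{c(T)}$. By Lemma 6(c) and (2.1), these quadruples contribute at most
$$10v^2\cdot2w\cdot\frac1{v!}\sum_{T\in\mathcal S_v}(6B)^{c(T)}\le20d^4(d+1)^{6B}.$$
This proves (4.3).

**Step 3: the high parts are small in $L^1$.** We claim that
$$\sum_j\mathbb E\big|Y_{a,s}(\lfloor N_j\rfloor)\big|\le\Gamma\theta^{-s/2}. \tag{4.4}$$
For each $S$, let $H(S)$ be the first subgraph, in some fixed order, with $\lambda(H(S))=\ell(S)$. Then $Y_{a,s}(\lfloor N\rfloor)=N^{-a/2}\sum_HP_HT_H$, where $H$ runs over nonempty graphs and
$$T_H=\sum_{\substack{S\in\mathcal S_a(\lfloor N\rfloor)\\S\supset H}}\pm P_{S\setminus H}\big[W_S\mathbf 1_{\{H(S)=H,\ \lambda(H)=j+s\}}\big].$$

Write $v=v(H)$ and condition on $(\xi_e)_{e\in H}$. The summands of $T_H$ are then orthogonal, and there are at most $\Gamma N^{a-v}$ of them. Each has conditional second moment at most $C^d\zeta_H^2\mathbf 1_{\{\lambda(H)=j+s\}}$. Also, $P_H$ has norm at most $2^d$ on $L^1$. Hence
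$$\mathbb E|P_HT_H|\le\Gamma N^{(a-v)/2}\,\mathbb E\big[\zeta_H\mathbf 1_{\{\lambda(H)=j+s\}}\big].$$
On the event $\lambda(H)=j+s$ we have $\zeta_H>\theta^{(j+s-1)v/2}\ge N^{v/2}\theta^{(s-1)/2}$. Therefore
$$N^{-a/2}\,\mathbb E|P_HT_H|\le\Gamma\theta^{-s/2}N^{-v}\,\mathbb E\big[\zeta_H^2\mathbf 1_{\{\lambda(H)=j+s\}}\big].$$
There are at most $\Gamma$ order types of $H$, and each has at most $N^v$ copies. For each type, the last expectation sums over $j$ to at most $\mathbb E\zeta_H^2\le C^d$. This proves (4.4).

**Step 4: high times low.** The process $Y_{a,s}$ is a martingale. Doob's weak $L^1$ inequality and (4.4) give
$$\sum_j\mathbb P\big(Y_{a,s}^*>t\theta^{-3s/8}\big)\le\Gamma\theta^{-s/8}t^{-1}.$$
Lemma 5 and Lemma 6(b), with $p=6$, give $\sum_j\mathbb E[((Y_{a,s}L_b^2)^*)^2]\le\Gamma$. Thus
$$\sum_j\mathbb P\big((Y_{a,s}L_b^2)^*>t\theta^{s/8}\big)\le\Gamma\theta^{-s/4}t^{-2}.$$
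Outside these two events, the identity $|YL|^2=|Y|\,|YL^2|$ yields $(Y_{a,s}L_b)^*\le t\theta^{-s/8}$.

Sum over $s>w$, use (3.4), and combine the result with (4.3). After rescaling $t$ by a constant, we get
$$\sum_j\mathbb P\big((R_aL_b)^*>t\big)\le Cd^C(t^{-1}+t^{-2}). \tag{4.5}$$

**Step 5: conclusion.** Let $a,b\ge1$ and $a+b=d$. If $(R_a^+R_b^-)^*>t$, then $(R_a^+)^*>\sqrt t$ or $(R_b^-)^*>\sqrt t$. The case of (4.5) with the factor $L_0=1$ gives
$$\sum_j\mathbb P\big((R_a^+R_b^-)^*>t\big)\le Cd^C(t^{-1/2}+t^{-1}). \tag{4.6}$$
The process $N^{-d/2}(Q_d-m_{d,j})$ is the sum of the process in (4.1) and at most $3(d+1)$ processes of the kinds in (4.5) and (4.6). A union bound proves the proposition. ∎

*Proof of Theorem 4.* Fix $r<1$ and $\varepsilon>0$, and choose $\theta>1$ with $r\theta^{3/2}<1$. With $t=\varepsilon\theta^d$, the bound in Proposition 7 is summable in $d$. Apply the Borel–Cantelli lemma to the pairs $(j,d)$. Almost surely, for all large $j$,
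$$|Q_d(n)-m_{d,j}(n)|\le\varepsilon\theta^dN_j^{d/2}\qquad\text{for all }d\ge1\text{ and }n\le N_j .$$
Choose $j=j(n)$ with $N_{j-1}<n\le N_j$. For large $n$ and $|z|\le r$,
$$\Big|g_n^+(z)g_n^-(z)-1-\sum_{k\ge1}n^{-k}m_{2k,j(n)}(n)z^{2k}\Big|\le\frac{\varepsilon}{1-r\theta^{3/2}} .$$

By (2.1) and (3.2), $|n^{-k}m_{2k,j(n)}(n)|\le(k+1)^B$. For fixed $k$ we have $L_S\to W_S$ in $L^2$ as $j\to\infty$, so this coefficient converges to
$$b_k=\frac1{k!}\sum_{S\in\mathcal S_k}(-1)^{c(S)}\,\mathbb EW_S^2 .$$
The exponential formula gives $1+\sum_{k\ge1}b_kz^{2k}=\exp(-\sum_{k\ge1}\beta_kz^{2k})$. Apply dominated convergence, then let $\varepsilon\downarrow0$ and $r\uparrow1$ along sequences. ∎

## 5. Proof of Theorem 2

Expand $\det(u-X_n)$ over collections of disjoint directed cycles. Write the weight $-a_{ij}a_{ji}$ of each 2-cycle as $W_\gamma-\tau$, and group the two orientations of each longer cycle. The factors $-\tau$ form a matching of the unused vertices. Hence
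$$\det(u-X_n)=\sum_{k=0}^nn^{-k/2}Z_k^+(n)\,h_{n-k}(u), \tag{5.1}$$
where
$$h_m(u)=\sum_{\mathcal M\text{ matching in }[m]}(-\tau/n)^{|\mathcal M|}u^{m-2|\mathcal M|}.$$
In particular $\mathbb E\det(u-X_n)=h_n(u)$. These rescaled Hermite polynomials satisfy $h_0=1$, $h_1=u$ and $h_{m+1}=uh_m-(m\tau/n)h_{m-1}$.

**Lemma 8.** *The function $f_n$ is holomorphic on $\mathbb D$. For each $r<1$ there are $C,\kappa>0$ and $r_1<1$ such that, for all $n$,*
$$\sup_{|z|\le r}|f_n(z)-g_n^+(z)|\le Cn^{-\kappa}\sum_{k=1}^nr_1^k\,\frac{|Z_k^+(n)|}{\sqrt{(n)_k}} .$$

*Proof.* If $\tau=0$, then $f_n=g_n^+$. Otherwise choose $\omega$ with $\omega^2=\tau$, so that $0<|\omega|\le1$. Let $J$ be the symmetric tridiagonal $n\times n$ matrix with zero diagonal and $J_{m,m+1}=\sqrt{m/n}$. Then $\|J\|\le2$, and the leading principal minors of $u-\omega J$ are the $h_m(u)$.

The Chebyshev polynomials $U_l$ of the second kind satisfy $|U_l|\le l+1$ on $[-1,1]$. For $u=z^{-1}+\tau z$ with $0<|z|<1$, their generating function gives
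$$(u-\omega J)^{-1}=z\sum_{l\ge0}(\omega z)^l\,U_l(J/2). \tag{5.2}$$
In particular $h_n(u)\ne0$. Since $h_{n-k}(u)/h_n(u)\to0$ as $z\to0$ for $k\ge1$, the function $f_n$ is holomorphic on $\mathbb D$.

Let $0<|z|\le r$ and $1\le k\le n$. Put $\pi_k=\sqrt{(n)_k/n^k}$ and $\eta_k=\pi_kh_{n-k}(u)/h_n(u)$. By Cramer's rule,
$$\big((u-\omega J)^{-1}\big)_{n-k+1,\,n}=\omega^{k-1}\eta_k .$$
The corresponding entry of $U_l(J/2)$ vanishes for $l<k-1$. So (5.2) gives
$$|\eta_k|\le\sum_{l\ge k-1}(l+1)r^{l+1}\le Ckr^k .$$

Next define $\psi\in\mathbb C^n$ by $\psi_{n-k+1}=z(\omega z)^{k-1}$. If all nonzero entries of $J$ were replaced by $1$, then $(u-\omega J)\psi$ would equal the coordinate vector $e_n$, up to an error of size at most $r^n$ in the first coordinate. Since $|J_{n-k,n-k+1}-1|\le k/n$, we obtain $\|(u-\omega J)\psi-e_n\|\le C/n$. By (5.2), $\|(u-\omega J)^{-1}\|\le C$. Hence $|\eta_k-z^k|\le C|\omega|^{-k}/n$.

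Since also $0\le1-\pi_k\le k^2/n$, we conclude that
$$|\eta_k-\pi_kz^k|\le C\min\big(|\omega|^{-k}/n,\ kr^k\big)\le Cn^{-\kappa}r_1^k$$
for a small enough $\kappa>0$ and some $r_1<1$. By (5.1), $f_n-g_n^+=\sum_{k\ge1}(\eta_k-\pi_kz^k)Z_k^+(n)/\sqrt{(n)_k}$, and the lemma follows. ∎

*Proof of Theorem 2.* Let $\delta>0$. By (2.2), the $n$-th increment of the martingale $Z_k^\pm$ has second moment $p_k(n)_k\,k/n$. The Hájek–Rényi inequality for martingales gives
$$\mathbb P\Big(\exists n\ge k:\ |Z_k^\pm(n)|>tn^\delta\sqrt{(n)_k}\Big)\le t^{-2}\,kp_k\sum_{n\ge1}n^{-1-2\delta}.$$
Take $t=t_0(1+\delta)^k$, sum over $k$, and let $t_0\to\infty$. It follows that almost surely
$$\sup_{n\ge k\ge1}\frac{|Z_k^\pm(n)|}{n^\delta(1+\delta)^k\sqrt{(n)_k}}<\infty .$$

Fix $r<1$ and take $\delta$ small enough. Almost surely, uniformly on $|z|\le r$, we have $g_n^-=O(n^\delta)$ and, by Lemma 8, $f_n-g_n^+=O(n^{\delta-\kappa})$. So $(f_n-g_n^+)g_n^-\to0$, and Theorem 4 gives
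$$f_n(z)g_n^-(z)\longrightarrow\exp\Big(-\sum_k\beta_kz^{2k}\Big)\qquad\text{uniformly on }|z|\le r.$$
Hence, almost surely, for every $r<1$ the function $f_n$ has no zero in $|z|\le r$ once $n$ is large.

The map $z\mapsto z^{-1}+\tau z$ is a conformal bijection from $\mathbb D$ onto the complement of $\mathcal E_\tau$ in the Riemann sphere. The preimage of $\{u:\operatorname{dist}(u,\mathcal E_\tau)\ge\varepsilon\}\cup\{\infty\}$ is therefore a compact subset of $\mathbb D$. This proves Theorem 2, and with it Theorem 1(a). ∎

## 6. Proof of Theorem 3

By Lemma 8 and (2.2), it suffices to treat $g_n^+$. By (2.2), the part of $g_n^+$ of degree greater than $m$ has expected supremum on $|z|\le r$ at most $\sum_{k>m}(k+1)^{B/2}r^k$, uniformly in $n$. The proposed limit is almost surely holomorphic on $\mathbb D$, because $|\beta_k|\le\alpha_k\le B/k$. So it suffices to prove joint convergence of finitely many coefficients.

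Take $\theta=2$ and replace each $W_S$ by $K_S^{\le l}$, with $l$ fixed. By orthogonality, the squared $L^2$ norm of the change in the $k$-th coefficient is at most
$$\frac1{k!}\sum_{S\in\mathcal S_k}\|W_S-K_S^{\le l}\|_2^2 .$$
This tends to zero as $l\to\infty$, uniformly in $n$. The corresponding constants $\alpha_k^{(l)},\beta_k^{(l)}$ tend to $\alpha_k,\beta_k$. It is thus enough to prove the assertion for the truncated weights.

For pieces in $[n]$, put $y_\gamma=n^{-v(\gamma)/2}K_\gamma^{\le l}$. Consider expectations of products of the $y_\gamma$ and their conjugates. Uncovered tuples of pieces contribute zero. The covered tuples of a given order type contribute $O(n^{-x/2})$ in total. By (Pairing), $x=0$ means that the pieces coincide in pairs and that different pairs are vertex-disjoint. This has two consequences.

First, Wick's formula and the method of moments show that the sums $\sum_{v(\gamma)=k}y_\gamma$, $k\ge1$, converge jointly to independent centered Gaussians with parameters $\alpha_k^{(l)},\beta_k^{(l)}$.

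Second, by (3.3), the truncated polynomial differs from
$$\prod_\gamma\big(1+y_\gamma z^{v(\gamma)}\big)$$
only by terms containing two distinct pieces that share a vertex. In the second moment of any fixed coefficient of the difference, every covered tuple has $x\ge1$. So that coefficient tends to zero in $L^2$.

Now take the formal logarithm of the product. For fixed $k$, the sum $\sum_{v(\gamma)=k}y_\gamma^2$ has mean tending to $\beta_k^{(l)}$ and variance $O(1/n)$, since vertex-disjoint pieces are independent. For $p\ge3$, we have $\sum_{v(\gamma)=k}|y_\gamma|^p=O(n^{k-pk/2})\to0$. The coefficients of the logarithm therefore converge jointly in law to those of the exponent in Theorem 3, with the truncated parameters. Exponentiating and letting $l\to\infty$ completes the proof. ∎

## 7. Proof of Theorem 1(b)

**Finite variance and mean $\mu\ne0$.** Let $\mathbf J$ be the all-ones matrix. Split $A_n-\mu\mathbf J=A'+A''$, where $A'$ has bounded centered i.i.d. entries and $A''$ has entries of second moment at most $\varepsilon^2$. Then
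$$\mathbb E\|A'\|^4\le\mathbb E\operatorname{tr}(A'A'^*)^2=O(n^3),\qquad\mathbb E\|A''\|^2\le\varepsilon^2n^2 .$$
As $\varepsilon$ is arbitrary, $\|A_n-\mu\mathbf J\|/n\to0$ in probability. The matrix $\mu\mathbf J/n$ is normal, with eigenvalues $\mu$ and $0$. The Bauer–Fike theorem and continuity of eigenvalues give $\rho(A_n)/n\to|\mu|$ in probability. This convergence is almost sure along a subsequence, so $\limsup\rho(X_n)=\infty$ almost surely.

**Infinite variance.** We bound the determinant from below by the standard row-by-row method. Let $y$ be a row of $A_n$, let $\Pi$ be a deterministic orthogonal projection of rank $k\ge1$, and fix $\Lambda>0$. We claim that there are $C,c,\delta>0$, independent of $n$ and $\Pi$, such that
$$\mathbb P\big(\|\Pi y\|\ge\delta/\sqrt n\big)\ge\delta,\qquad\mathbb P\big(\|\Pi y\|<\Lambda\sqrt k\big)\le Ce^{-ck}. \tag{7.1}$$

Since $a_{11}$ is not constant, there is $\delta>0$ with $\sup_{z\in\mathbb C}\mathbb P(|a_{11}-z|<\delta)\le1-\delta$. A unit vector in the range of $\Pi$ has a coordinate of modulus at least $n^{-1/2}$. Conditioning on the other coordinates of $y$ gives the first bound.

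For the second bound, let $\chi=y-y'$, where $y'$ is an independent copy of $y$. Then
$$\mathbb P\big(\|\Pi y\|<\Lambda\sqrt k\big)^2\le\mathbb P\big(\|\Pi\chi\|<2\Lambda\sqrt k\big).$$
Choose $b$ with $\mathbb E|\chi_1|^2\mathbf 1_{\{|\chi_1|\le b\}}\ge32\Lambda^2$. Since $\sum_i\Pi_{ii}^2\le\sum_i\Pi_{ii}=k$, Hoeffding's inequality shows that
$$\sum_i\Pi_{ii}|\chi_i|^2\mathbf 1_{\{|\chi_i|\le b\}}\ge16\Lambda^2k \tag{7.2}$$
outside an event of probability at most $e^{-ck}$.

Multiply the coordinates of $\chi$ by independent uniform signs. This does not change its law. Condition on the original $\chi$ and on the signs of the coordinates with $|\chi_i|>b$. The norm of the projection is then a convex $b$-Lipschitz function $F\ge0$ of the remaining signs, and $\mathbb EF^2$ is at least the left side of (7.2). Talagrand's convex concentration inequality [T] gives
$$\mathbb P\big(F\le(\mathbb EF^2)^{1/2}-t\big)\le Ce^{-ct^2/b^2}.$$
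Taking $t=2\Lambda\sqrt k$ proves (7.1).

Now $|\det A_n|$ is the product of the distances from each row to the span of the previous rows. For row $i$, that span has codimension at least $k=n-i+1$. Fix $k_0$ with $Ce^{-ck_0}<1$. Apply (7.1) conditionally on the previous rows, using the first bound for $k\le k_0$ and the second for $k>k_0$. With probability at least $\delta^{k_0}\prod_{k>k_0}(1-Ce^{-ck})>0$,
$$|\det A_n|\ge(\delta/\sqrt n)^{k_0}\prod_{k=k_0+1}^n\Lambda\sqrt k .$$
Since $\rho(A_n)\ge|\det A_n|^{1/n}$, the reverse Fatou lemma shows that the event $\{\limsup\rho(X_n)\ge\Lambda/\sqrt e\}$ has positive probability.

This event is invariant under finite permutations applied simultaneously to rows and columns. Such events have probability $0$ or $1$, by the Hewitt–Savage argument: approximate the event by one in $\mathcal F_m$, then exchange $[m]$ with $\{m+1,\dots,2m\}$ to see that the event is independent of itself. Since $\Lambda$ is arbitrary, the proof is complete. ∎

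**Remark (the matrices must come from one array).** Let the entries be i.i.d., centered and of variance one, with $\mathbb E|a_{11}|^4=\infty$. If the matrices of different sizes are sampled independently, then $\limsup\rho(X_n)=\infty$ almost surely.

To see this, fix $0<r\le1/10$ and $i\le n$. Write $\det(1-zX_n)=q_0(z)-za_{ii}q_1(z)/\sqrt n$, where $q_0,q_1$ do not involve $a_{ii}$. Their coefficients have second moments at most $1$. So, with probability at least $1/2$, both are within $1/2$ of $1$ on $|z|\le r$. If moreover $|a_{ii}|>3\sqrt n/r$, Rouché's theorem gives $\rho(X_n)>1/r$.

Put $t_n=n\,\mathbb P(|a_{11}|>3\sqrt n/r)$. Then $t_n\to0$ and $\sum t_n=\infty$. Bonferroni's inequality gives $\mathbb P(\rho(X_n)>1/r)\ge(t_n-t_n^2)/2$, and the second Borel–Cantelli lemma applies.

## References

- [BY1] Z. D. Bai, Y. Q. Yin, *Limiting behavior of the norm of products of random matrices and two problems of Geman–Hwang*, Probab. Theory Related Fields 73 (1986).
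- [BY2] Z. D. Bai, Y. Q. Yin, *Necessary and sufficient conditions for almost sure convergence of the largest eigenvalue of a Wigner matrix*, Ann. Probab. 16 (1988).
- [BZ] A. Basak, O. Zeitouni, *Outliers of random perturbations of Toeplitz matrices with finite symbols*, Probab. Theory Related Fields 178 (2020).
- [BCCT] C. Bordenave, P. Caputo, D. Chafaï, K. Tikhomirov, *On the spectral radius of a random matrix: an upper bound without fourth moment*, Ann. Probab. 46 (2018), 2268–2286.
- [BCG] C. Bordenave, D. Chafaï, D. García-Zelada, *Convergence of the spectral radius of a random matrix through its characteristic polynomial*, Probab. Theory Related Fields 182 (2022), 1163–1181.
- [FG] Q. François, D. García-Zelada, *Asymptotic analysis of the characteristic polynomial for the Elliptic Ginibre Ensemble*, arXiv:2306.16720.
- [G] S. Geman, *The spectral radius of large random matrices*, Ann. Probab. 14 (1986).
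- [H] Y. Han, *Large deviations of the spectral radius of iid subgaussian random matrices*, arXiv:2610.05498.
- [NO] H. H. Nguyen, S. O'Rourke, *The elliptic law*, Int. Math. Res. Not. (2015); arXiv:1208.5883.
- [OR] S. O'Rourke, D. Renfrew, *Low rank perturbations of large elliptic random matrices*, Electron. J. Probab. 19 (2014); arXiv:1309.5326.
- [T] M. Talagrand, *A new look at independence*, Ann. Probab. 24 (1996).
- [TV] T. Tao, V. Vu, with an appendix by M. Krishnapur, *Random matrices: universality of ESDs and the circular law*, Ann. Probab. 38 (2010).
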